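# A short proof of Yang's theorems on maximal generalized Hasse–Witt invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Yang proved that every pointed stable curve in characteristic $p$ has a prime-to-$p$ cyclic admissible cover whose first generalized Hasse–Witt invariant is as large as possible. We give a short proof. The idea is to pass to the inverse character. The condition on the ramification then becomes an inequality that every component of the curve inherits. The proof determines, for all large degrees, exactly which ramification divisors occur. It also gives Yang's companion theorem on component-generic curves.

## 1. Statements and previous work

Let $k$ be algebraically closed of characteristic $p>0$. Let $(X,S)$ be a pointed stable curve over $k$ of genus $g$, with $n=|S|$ marked points. Let $m\ge2$ be prime to $p$, and put $G=\mu_m(k)\cong\mathbb Z/m$. For a $k[G]$-module $V$, let $V_j$ be the subspace on which each $\zeta\in G$ acts as $\zeta^j$.

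A *cover* $f:Y\to X$ means a possibly disconnected admissible $G$-Galois cover (see §2). It is *trivial* if $Y$ consists of $m$ disjoint copies of $X$. Its first generalized Hasse–Witt invariant is
$$\gamma(f)=\dim_k\bigl(H^1_{\text{ét}}(Y,\mathbb F_p)\otimes k\bigr)_1 .$$

A *datum* is a divisor $D=\sum d_x\,x$ with $0\le d_x<m$ and $m\mid\deg D$. We call the $d_x$ its *exponents* and read them modulo $m$. The ramification divisor of a cover is a datum supported on $S$. Writing $\langle\cdot\rangle$ for the fractional part, put
$$s_j(D)=\sum_x\Bigl\langle \frac{jd_x}{m}\Bigr\rangle\in\mathbb Z,\qquad r=\max(n-1,0).$$

Every nontrivial cover satisfies $\gamma(f)\le g-1+r$, by (2) below. We call it *maximal* if equality holds. The relevant condition on $D$ is
$$s_{p^i}(D)=r\quad\text{for all } i\ge0. \tag{$*$}$$
Put $c_0=0$, and $c_g=(p-1)3^{g-1}g!$ for $g\geq 1$.

**Theorem A.** *Let $(X,S)$ be any pointed stable curve, and let $m\ge 2c_g$. A datum $D$ on $S$ is the ramification divisor of a maximal cover if and only if it satisfies $(*)$. In that case the cover can be chosen connected if $g\ge1$ or if some $d_x$ is prime to $m$.*

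This contains Yang's main theorem [Y, Theorems 1.2 and 5.4], from which he deduces that the admissible fundamental group determines $(g,n)$.

**Corollary.** *Let $m=p^t-1\ge\max(2,2c_g)$ with $t\ge n$. Then $(X,S)$ has a connected admissible $\mathbb Z/m$-cover $f$ whose ramification divisor has degree $rm$ and for which*
$$\gamma(f)=\begin{cases}g-1,& n=0,\\ g+n-2,& n>0.\end{cases}$$

*Proof.* If $n\le1$, then $g\ge1$ and we take $D=0$.

Let $n\ge2$. Choose positive integers $b_x$, for $x\in S$, that add up to $m$ without carries in base $p$, and put $d_x=m-b_x$. Multiplication by $p$ modulo $m$ rotates the $t$ digits, so the residues of the $p^ib_x$ also add up to $m$. Hence $s_{p^i}(D)=n-1$ for all $i$. One such choice is
$$1,\ p,\ \dots,\ p^{n-2},\ m-(1+p+\dots+p^{n-2}).$$
Its first exponent $m-1$ is prime to $m$, so Theorem A gives a connected cover. ∎

For $n\le 2$, a datum satisfying $(*)$ exists for every $m$, so every large $m$ prime to $p$ works. For $n\ge3$, some restriction on $m$ is necessary: if $m=p^i+1$, then $s_1(D)+s_{p^i}(D)\le n<2r$.

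The next statement contains Yang's other main theorem [Y, Theorems 1.1 and 4.12]. His component-generic curves satisfy its hypothesis, and his graph conditions imply the one in (ii).

**Theorem B.** *Suppose that each component of the normalization of $X$, pointed by the marked points and the branches of nodes, is generic in moduli. Let $m\ge2$ be any integer prime to $p$, and let $D$ be a datum on $S$.*

*(i) A maximal cover with divisor $D$ exists if and only if $(*)$ holds.*

*(ii) If $(*)$ holds and the dual graph of $X$ becomes a tree after deleting its loops, then every nontrivial cover with divisor $D$ is maximal.*

### Previous work

Raynaud [R] treated étale covers of smooth curves using a theta divisor. Tamagawa [T] extended that theory to ramified covers with $s_1(D)\le1$, and to certain divisors assembled from that case. For generic curves, the étale case is due to Nakajima [N], and covers of the line were studied by Bouw [B].

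The only proof I know for arbitrary stable curves is Yang's. It takes the theorems of Raynaud and Tamagawa as input. It then computes the $G$-action on graph cohomology case by case, inducts on the number of components, and introduces minimal quasi-trees. Finally it builds compatible divisors block by block along paths [Y, §§3, 4.4, 5.2]. His generic theorem also uses the results of Nakajima and Bouw.

### What is new

The new step is to replace $(*)$, by duality, with the inequalities $s_{-p^i}(D)\le1$. These survive when exponents are added together. So any spanning tree distributes $D$ over the components, and no special divisors have to be constructed. One exact sequence replaces the graph computations and the induction.

Theorem A is also stronger than the results of [Y]. For arbitrary curves, [Y] treats specially constructed divisors with $m=p^t-1$. It proves that $(*)$ suffices only for component-generic curves.

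The use of a tree to control ramification at nodes is Yang's idea. Lemma 1(b) is a standard observation (compare [To, §1.1.2]). Lemma 2 is an equivariant form of classical facts in [S], and corresponds to Raynaud's self-duality of the sheaf of exact forms. Proposition 3 is due in substance to Raynaud and Tamagawa. I claim no novelty for it, but prove it in §4, so that Theorem A rests only on textbook facts. No result of [Y] is used.

## 2. Two lemmas on covers

In a cover $f:Y\to X$, the curve $Y$ is nodal, $Y/G=X$, and $f$ is a $G$-torsor away from the marked points and nodes. The nodes of $Y$ are exactly the points over nodes of $X$. The stabilizer of a node preserves both branches and acts on their tangent lines by inverse characters.

We recall Kummer theory for a cover of a smooth connected projective curve $C$. Write $f_*\mathcal O_Y=\bigoplus_{j\in\mathbb Z/m}L_j$. The $m$-th power map identifies $L_1^m$ with $\mathcal O(-D)$, and this defines the ramification divisor $D$. For any datum $D$, the assignment $f\mapsto L_1$ is a bijection from covers with divisor $D$ to $m$-th roots of $\mathcal O(-D)$, up to isomorphism. Moreover
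$$L_j=L_1^j\bigl(\lfloor jD/m\rfloor\bigr),\qquad \deg L_j=-s_j(D). \tag{1}$$

Over a point with exponent $d$, the stabilizer is $\mu_{m/e}$, where $e=\gcd(d,m)$. It acts on the cotangent line with weight $(d/e)^{-1}$ modulo $m/e$. So the condition at a node says that the two branches have opposite exponents.

A cover of $X$ therefore consists of:

- covers of the normalized components $C_v$, with opposite exponents at the two branches of each node;
- for each node, a $G$-equivariant bijection between the fibres over its two branches.

Its ramification divisor records the exponents at $S$.

For a $k[G]$-module $V$, put
$$V^+=\sum_i V_{p^i},\qquad V^-=\sum_iV_{-p^i}.$$
Frobenius $F$ maps $H^1(\mathcal O_Y)_j$ to $H^1(\mathcal O_Y)_{pj}$. Call $f$ **good** if $F$ is bijective on $H^1(\mathcal O_Y)^+$. This definition also applies to trivial covers. Since $k$ is perfect, injectivity and surjectivity are equivalent here.

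**Lemma 1.** *Let $f$ be a cover of $X$ with divisor $D$.*

*(a) If $f$ is nontrivial and $j$ is prime to $m$, then $\dim H^1(\mathcal O_Y)_j=g-1+s_j(D)$.*

*(b) The cover $f$ is good if and only if the induced cover of every $C_v$ is good.*

*Proof.* Let $\nu:\widetilde Y\to Y$ be the normalization, and consider
$$0\to\mathcal O_Y\to\nu_*\mathcal O_{\widetilde Y}\to Q\to0 .$$
At each node, $Q$ has stalk $(k\oplus k)/k$. The stabilizer acts trivially on this stalk, and $F$ acts bijectively.

(a) Take Euler characteristics in weight $j$. An unramified node of $X$ contributes $1$ to $\dim H^0(Q)_j$ and nothing to the degrees in (1). A ramified node contributes nothing to $H^0(Q)_j$. It contributes $-1$ to the sum of the degrees in (1), since its two exponents are nonzero and opposite.

So if $X$ has $\delta$ nodes and $C_v$ has genus $g_v$, then
$$\dim H^0(\mathcal O_Y)_j-\dim H^1(\mathcal O_Y)_j=\sum_v(1-g_v)-\delta-s_j(D)=1-g-s_j(D).$$
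The connected components of $Y$ have a common nontrivial stabilizer, so $H^0(\mathcal O_Y)_j=0$.

(b) In the exact sequence
$$H^0(Q)^+\to H^1(\mathcal O_Y)^+\to H^1(\mathcal O_{\widetilde Y})^+\to0,$$
$F$ is surjective on the first term. It is therefore surjective on the second if and only if it is surjective on the third. ∎

By Artin–Schreier theory, $H^1_{\text{ét}}(Y,\mathbb F_p)\otimes k$ is the largest subspace of $H^1(\mathcal O_Y)$ on which $F$ is bijective. Its parts of weights $1,p,p^2,\dots$ are permuted by $F$, so all have dimension $\gamma(f)$. For nontrivial $f$, Lemma 1(a) gives
$$\gamma(f)\le g-1+s_{p^i}(D)\le g-1+r . \tag{2}$$
The second inequality holds because $s_{p^i}(D)$ is an integer and a sum of $n$ fractional parts. The first is an equality for all $i$ exactly when $f$ is good. Hence:
$$\textit{A nontrivial cover is maximal if and only if it is good and $D$ satisfies $(*)$.} \tag{3}$$

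**Lemma 2 (passing to the inverse character).** *A cover of a smooth curve is good if and only if $F$ is injective on $H^1(\mathcal O_Y)^-$.*

*Proof.* Let $B\subset\Omega_Y$ be the sheaf of locally exact forms, and let $\mathrm{Car}$ be the Cartier operator. There are $G$-equivariant exact sequences
$$0\to\mathcal O_Y\xrightarrow{F}\mathcal O_Y\xrightarrow{d}B\to0,\qquad 0\to B\to\Omega_Y\xrightarrow{\mathrm{Car}}\Omega_Y .$$
Since $F$ is bijective on $H^0(\mathcal O_Y)$, they give
$$\ker\bigl(F\mid H^1(\mathcal O_Y)\bigr)\cong H^0(B)=\ker\bigl(\mathrm{Car}\mid H^0(\Omega_Y)\bigr).$$
This isomorphism is equivariant and $p$-linear, so it respects the minus parts. Thus $F$ is bijective on $H^1(\mathcal O_Y)^-$ if and only if $\mathrm{Car}$ is bijective on $H^0(\Omega_Y)^-$.

Serre duality pairs $H^0(\Omega_Y)^-$ perfectly with $H^1(\mathcal O_Y)^+$, and $(Fa,\omega)=(a,\mathrm{Car}\,\omega)^p$. So the last condition says that $F$ is bijective on $H^1(\mathcal O_Y)^+$. ∎

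## 3. Proof of Theorem A

Call a datum $D$ **light** if $s_{-p^i}(D)\le1$ for all $i$.

Condition $(*)$ implies that $D$ is light. For $n\le1$ we have $D=0$. For $n\ge2$, the equality $s_1(D)=n-1$ forces all $n$ exponents to be nonzero, and then $s_{-p^i}(D)=n-s_{p^i}(D)=1$.

For a light datum, Lemma 2 involves only line bundles of degree $0$ or $-1$. These are handled by the following estimate, proved in §4.

**Proposition 3 (Raynaud, Tamagawa).** *Let $C$ be a smooth connected projective curve of genus $h\ge1$. Let $s\in\{0,1\}$, and let $E$ be an effective divisor of degree $s(p-1)$. Call $L\in\operatorname{Pic}^{-s}(C)$ bad if the $p$-th power map*
$$H^1(C,L)\to H^1(C,L^p(E))$$
*is not bijective. Then each coset of $\operatorname{Pic}(C)[m]$ in $\operatorname{Pic}^{-s}(C)$ contains at most $c_h\,m^{2h-2}$ bad bundles.*

**Lemma 4.** *Let $D$ be a light datum on a smooth connected projective curve $C$ of genus $h$. Consider the $m^{2h}$ covers with divisor $D$.*

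*(a) If $h=0$, the unique such cover is good.*

*(b) If $h\ge1$, more than half of them are connected.*

*(c) If $h\ge1$ and $m\ge2c_h$, more than half of them are good.*

*Proof.* By (1), the bundles $L_j$ with $j=-p^i$ all have degree $-s$, where $s=0$ if $D=0$ and $s=1$ otherwise.

(a) On $\mathbb P^1$ these bundles have no $H^1$. Apply Lemma 2.

(b) If the cover is disconnected, then $L_{m/\ell}$ has a nonzero section for some prime $\ell\mid m$. Its degree is at most $0$, so it is trivial. Twisting $L_1$ by $\eta\in\operatorname{Pic}(C)[m]$ twists $L_{m/\ell}$ by $\eta^{m/\ell}$, which takes each of $\ell^{2h}$ values equally often. So the proportion of disconnected covers is at most $\sum_{\ell\text{ prime}}\ell^{-2}<1/2$.

(c) Fix $j=-p^i$. As the cover varies, $L_j$ runs once through a coset of $\operatorname{Pic}(C)[m]$. By (1), Frobenius in weight $j$ is the $p$-th power map $H^1(L_j)\to H^1(L_j^p(E_j))$, where
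$$E_j=\lfloor pjD/m\rfloor-p\lfloor jD/m\rfloor .$$
This divisor is effective of degree $s(p-1)$ and does not depend on the cover. By Proposition 3, the map fails to be injective for a proportion at most $c_h/m^2$ of the covers.

The number $t$ of residues $-p^i$ modulo $m$ is less than $m$. Distinct weights map to distinct weights. So by Lemma 2, the proportion of covers that are not good is at most $tc_h/m^2<1/2$. ∎

**Proof of Theorem A.** Necessity follows from (3). Assume $(*)$, so that $D$ is light.

*Distributing $D$.* Choose any spanning tree $T$ of the dual graph. Give exponent $0$ to both branches of each node outside $T$. If $b$ is a branch of a node in $T$, deleting that edge cuts $T$ in two. Let $S_b\subset S$ be the set of marked points on the side not containing $b$, and put
$$d_b\equiv\sum_{x\in S_b}d_x \pmod m. \tag{4}$$
The two branches of a node give complementary subsets of $S$, so their exponents are opposite.

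Let $D_v$ be the resulting divisor on the marked points and branches of $C_v$. The marked points of $C_v$, together with the sets $S_b$ for its branches in $T$, partition $S$. So $D_v$ arises from $D$ by adding exponents in groups and appending zeros. In particular it is a datum. Since $\langle a+a'\rangle\le\langle a\rangle+\langle a'\rangle$, we have $s_j(D_v)\le s_j(D)$ for all $j$. Thus **every $D_v$ is light**.

*Gluing.* We have $c_{g_v}\le c_g$. So by Lemma 4, each $C_v$ has a good cover with divisor $D_v$, connected if $g_v\ge1$. Glue these to a cover $f:Y\to X$ with divisor $D$. By Lemma 1(b), $f$ is good for every choice of gluing. By (3), it only remains to arrange nontriviality and connectedness.

The group $G$ permutes the connected components of $Y$ transitively. Let $G_0$ be their common stabilizer.

- If some $g_v\ge1$, then the cover of $C_v$ is connected, so $G_0=G$.
- If $g\ge1$ and all $g_v=0$, some node lies outside $T$. Glue it last. Over its two branches choose points $y,y'$ in the same connected component of the curve glued so far. For a generator $\zeta$ of $G$, identify $\xi y$ with $\xi\zeta y'$ for all $\xi\in G$. Then $\zeta\in G_0$, so $G_0=G$.
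- If $g=0$, then $n\ge3$ and $D\ne0$. The group $G_0$ contains all point stabilizers. So $G_0\ne1$, and $G_0=G$ if some $d_x$ is prime to $m$. ∎

**Remark.** If $n\ge2$, nontriviality is automatic. If we do not ask for connectedness, the proof then needs only $tc_g<m^2$, where $t$ is the order of $p$ modulo $m$. For $m=p^t-1$ this follows from $m>c_g/(p-1)$, because $t(p-1)\le m$. This also recovers Yang's refinement for $n=3$ [Y, Theorem 5.7]. His divisors there have the carry-free form used in the Corollary: in each block of $\tau$ digits, the three numbers $m-d_x$ read $0$, $a$ and $p^\tau-1-a$ in some order.

## 4. Proof of Proposition 3

The existence of the divisor $\Delta$ below is [R, Théorème 4.1.1] for $s=0$, and a case of [T, Theorem 2.5] for $s=1$. The local determinant argument and the count of torsion points follow Raynaud's method.

**Step 1: reduction to $s=1$.** Let $\deg L=0$, and fix $z\in C$. Suppose $L(-z)$ is not bad for $E=(p-1)z$. Then $H^1(L(-z))\to H^1(L^p(-z))$ is onto, hence so is its quotient $H^1(L)\to H^1(L^p)$. The latter map is then bijective, because $h^1(L)\le h^1(L^p)$ in degree $0$. So we may assume $s=1$.

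**Step 2: the determinant.** Let $\phi:C\to C'$ be the relative Frobenius. The isomorphism of schemes $C'\to C$ identifies the two Picard groups. It turns the map in question into the $k$-linear pullback
$$H^1(C',L)\to H^1(C,(\phi^*L)(E)).$$

Put $P=\operatorname{Pic}^{-1}(C')$, and write $\pi$ for projections to $P$. Choose $x\in C$ outside the support of $E$, and put $x'=\phi(x)$, so that $\phi^*x'=px$. Take a Poincaré bundle $\mathcal L$ on $C'\times P$, normalized so that $\mathcal L(x')|_{x'\times P}$ has a nowhere vanishing section $\epsilon$. Put $\mathcal M=(\phi^*\mathcal L)(E)$.

Both $\mathcal L$ and $\mathcal M$ have degree $-1$ on the fibres. So $\mathcal V=R^1\pi_*\mathcal L$ and $\mathcal W=R^1\pi_*\mathcal M$ are vector bundles of rank $h$, compatible with base change. Pullback gives $\Phi:\mathcal V\to\mathcal W$, and the bad bundles are the zeros of $\det\Phi$. Steps 3 and 4 show that $\det\Phi\neq0$.

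**Step 3: a section with finitely many zeros.** Let $u\in H^0(P,\mathcal V)$ be the coboundary of $\epsilon$ for
$$0\to\mathcal L\to\mathcal L(x')\to\mathcal L(x')|_{x'\times P}\to0 .$$
It vanishes at the point $o=[\mathcal O(-x')]$, where $\epsilon$ lifts to a constant function. Its image $w=\Phi(u)$ is the coboundary of $\phi^*\epsilon$ for
$$0\to\mathcal M\to\mathcal M(px)\to\mathcal M(px)|_{px\times P}\to0 .$$

Let $Z\subset P$ be the zero locus of $w$. Over $Z$ the coboundary of $\phi^*\epsilon$ vanishes, and so does the direct image of $\mathcal M|_{C\times Z}$. Hence $\phi^*\epsilon$ lifts to a global section $\sigma$ of $\mathcal M(px)$ on $C\times Z$. This section has no zero on $x\times Z$.

Since $Z$ is projective, the zero set of $\sigma$ projects to a closed subset $\Sigma$ of $C$. This subset misses $x$, so it is finite. For each $L\in Z(k)$, the bundle $(\phi^*L)(E+px)$ is therefore represented by an effective divisor of degree $p-1$ supported on $\Sigma$. There are finitely many such divisors, and $\phi^*$ has finite kernel. Thus $Z$ is finite.

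**Step 4: $\det\Phi\ne0$.** Trivialize $\mathcal V$ and $\mathcal W$ over $R=\mathcal O_{P,o}$, a regular local ring of dimension $h$. Then $u,w\in R^h$ and $w=Au$, where $A$ is the matrix of $\Phi$. By Step 3, the ideals $(w)\subset(u)$ are proper and of finite colength. So $u$ and $w$ are regular sequences, and their Koszul complexes resolve $R/(u)$ and $R/(w)$.

The exterior powers of the transpose of $A$ form a map between these complexes lifting $R/(w)\to R/(u)$. The induced map
$$R/(u)\cong\operatorname{Ext}^h_R(R/(u),R)\longrightarrow\operatorname{Ext}^h_R(R/(w),R)\cong R/(w)$$
is therefore multiplication by $\det A$. Its kernel is a quotient of $\operatorname{Ext}^{h-1}_R((u)/(w),R)$. That group vanishes, since $(u)/(w)$ has finite length and $R$ has depth $h$. As $R/(u)\ne0$, we get $\det A\ne0$.

**Step 5: counting.** Let $\Delta$ be the divisor of $\det\Phi$, let $\Theta$ be a classical theta divisor on $P$, and write $\equiv$ for algebraic equivalence. For every vector bundle $\mathcal E$ on $C'$,
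$$\bigl(\det R\pi_*(\mathcal E\otimes\mathcal L)\bigr)^{-1}\equiv(\operatorname{rk}\mathcal E)\,\Theta .$$
For a line bundle of degree $h$, this is the determinantal description of $\Theta$. Twisting a line bundle by a point $y$ changes the left side by a power of $\mathcal L|_{y\times P}\equiv0$. The general case follows by filtering $\mathcal E$ with line bundle quotients. Taking $\mathcal E=\mathcal O$ and $\mathcal E=\phi_*\mathcal O(E)$ gives $\Delta\equiv(p-1)\Theta$.

Choose an origin of $P$ in the given coset, so that the coset becomes $P[m]$. Recall from [M] that $3\Theta$ is very ample, $[m]^*\Theta\equiv m^2\Theta$ and $\Theta^h=h!$. Choose general members $N_1,\dots,N_{h-1}$ of $|3\Theta|$ through the origin. Then $[m](\Delta)\cap\bigcap_i N_i$ is finite.

So $\Delta\cap\bigcap_i[m]^*N_i$ is finite, and it contains $\Delta\cap P[m]$. Its cardinality is at most the intersection number
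$$(p-1)(3m^2)^{h-1}h!=c_h\,m^{2h-2}.\qquad∎$$

This completes the proof of Theorem A and the Corollary.

## 5. Proof of Theorem B

This section does not use Proposition 3. Like the earlier proofs for generic curves, it argues by degeneration. It uses two standard facts.

- The moduli stack of pointed stable curves of a given type is irreducible [DM, K]. So its generic curve specializes to any pointed stable curve of that type.
- The stack of admissible $G$-covers is proper when $p\nmid |G|$ [ACV]. So, for a pointed stable curve over a complete discrete valuation ring, a cover of the geometric generic fibre extends to an admissible cover after a finite extension of the ring. The exponents at the marked points are unchanged.

**Lemma 5.** *Let $C$ be a generic smooth pointed stable curve of genus $h$, whose marked points are divided into a set $S_0$ and $l$ pairs. Suppose a cover of $C$ has opposite exponents at each pair, and that its exponents on $S_0$ form a light datum. Then the cover is good.*

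*Proof.* Form a curve $C_0$ from a projective line carrying $S_0$ by attaching:

- $l$ projective lines, each carrying one of the pairs;
- $h$ irreducible rational curves with one node each.

Since $C$ is stable, the central line has at least two special points. Contract it if it has exactly two. Then $C_0$ is stable and has the same type as $C$.

Consider any cover of $C_0$ with the given exponents at the marked points. The exponents on each normalized component add up to zero. So on each attached curve they are $(a,-a,0)$ for some $a$. On the central line, if present, they are those of $S_0$ together with zeros. All these data are light, so the cover is good by Lemmas 4(a) and 1(b).

Extending the algebraically closed base field changes neither the set of covers nor their goodness. By the two facts above, we may therefore regard the given cover as the geometric generic fibre of a cover $\mathcal Y\to\mathcal C$ over a discrete valuation ring of characteristic $p$, where $\mathcal C$ has special fibre $C_0$.

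The fibres of $\mathcal Y$ are nodal curves, so $H^1(\mathcal O_{\mathcal Y})^+$ is free and compatible with base change. The determinant of a matrix of $F$ on this module is nonzero on the special fibre. Hence it is nonzero on the generic fibre. ∎

**Proof of Theorem B.** (i) Necessity follows from (3). Assume $(*)$, and define the light data $D_v$ as in §3. On each $C_v$ choose a cover with divisor $D_v$, connected if $g_v\ge1$. Lemma 4(b) allows this for every $m$. These covers are good by Lemma 5 with $l=0$. Gluing them as in §3 gives a nontrivial good cover, which is maximal by (3).

(ii) Let $f$ be any nontrivial cover with divisor $D$, and let $T$ be the tree of edges that are not loops. Add up the exponents on all components on one side of an edge of $T$. The total is zero, and the contributions of the nodes internal to that side cancel. So the exponents of $f$ along $T$ are exactly those given by (4).

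On each $C_v$, the exponents therefore consist of the light datum $D_v$ and one opposite pair for each loop. By Lemmas 5 and 1(b), $f$ is good. By (3), it is maximal. ∎
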